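\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[text={16.5cm,23.5cm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sig}{\Sigma_2^p}
\newcommand{\Read}[1]{\textnormal{\textsc{Read}-$#1$}}
\DeclareMathOperator{\occ}{occ}

\title{Recognizing read-$k$ monotone Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monotone Boolean function is \emph{read-$k$} if it can be written with $\wedge$ and $\vee$ so that no variable appears more than $k$ times. Its \emph{minterms} are the minimal sets of variables that make it true. Read-once functions can be recognized in polynomial time from the list of their minterms, and Golumbic, Mintz, and Rotics asked in 2006 whether the same is possible for larger fixed values of $k$. We show that this problem is $\Sig$-complete for every $k\ge 2$. The proof rests on a decomposition of formulas at a variable that appears once, and on an operation on hypergraphs that forces one additional appearance of each variable in a prescribed set. We also show that minimizing the size of a monotone formula is $\Sig$-complete when the function is given by its minterms, and that read-$k$ recognition belongs to NP when the minterms have bounded size.
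\end{abstract}

\section{Introduction}

This paper concerns the number of times the variables of a monotone Boolean function must be repeated in a formula for it. Functions that need no repetition have a well-understood recursive structure. We show that as soon as one repetition per variable is allowed, recognition becomes complete for the second level of the polynomial hierarchy. We first recall the notions involved and the earlier work.

\subsection{Background}

We regard a Boolean function on a finite set $V$ of variables as a function of subsets of $V$, identifying an assignment with its set of true variables. A function $f$ is \emph{monotone} if $S\subseteq T$ implies $f(S)\le f(T)$. Its \emph{minterms} are the inclusion-minimal sets $S$ with $f(S)=1$. They are the hyperedges of a \emph{Sperner hypergraph}, that is, a hypergraph whose hyperedges are pairwise incomparable. Conversely, a Sperner hypergraph $\HH=(V,E)$ defines the monotone function $f_\HH$ that is true exactly on the sets containing a hyperedge. Thus, specifying $\HH$ is the same as specifying the irredundant disjunctive normal form (DNF) of $f_\HH$. Unless stated otherwise, formulas use only $\wedge$ and $\vee$.

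\bigskip
\noindent{\bf Read-once functions.}
A function is \emph{read-once} if it has a formula in which each variable appears at most once. Gurvich~\cite{Gurvich} proved that a non-constant monotone function is read-once if and only if its minterms are the maximal cliques of a graph with no induced path on four vertices; see also Karchmer et al.~\cite{KLNSW}. This leads to polynomial-time recognition from the irredundant DNF, for example by the algorithm of Golumbic, Mintz, and Rotics~\cite{GMR}. We refer to Golumbic and Gurvich~\cite{GG} for a survey of these functions and their applications.

\bigskip
\noindent{\bf Readability.}
A formula is \emph{read-$k$} if each variable appears in it at most $k$ times, and a function is \emph{read-$k$} if it has such a formula. The least such $k$ is the \emph{readability} of the function. For instance, $(a\wedge b)\vee(b\wedge c)\vee(c\wedge d)$ has readability two. Golumbic, Mintz, and Rotics~\cite{GMR} studied this parameter and asked whether, for fixed $k\ge2$, read-$k$ functions can be recognized in polynomial time from their DNF or their conjunctive normal form (CNF).

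Elbassioni, Makino, and Rauf~\cite{EMR} gave a partial answer. They proved that recognizing read-twice functions is NP-hard if the input is an arbitrary monotone formula. Such a formula may have exponentially many minterms, so their result does not cover the original question. To our knowledge, no hardness result was known for DNF or CNF input and fixed $k$.

\bigskip
\noindent{\bf Formula minimization.}
A related task is to minimize the total number of appearances of variables, called the \emph{size} of the formula. When negations are allowed, Umans~\cite{Umans} proved that finding a smallest equivalent DNF is $\Sig$-complete. Buchfuhrer and Umans~\cite{BU} proved the same for formulas of unrestricted depth, under Turing reductions. For a monotone function given by its minterms, finding a smallest DNF is trivial, and any difficulty must come from factoring it.

\subsection{The main problem}

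The question of Golumbic, Mintz, and Rotics concerns the following problem.

\begin{definition}
For a fixed positive integer $k$, the problem \Read{k} takes as input a Sperner hypergraph $\HH$, given by the lists of its vertices and hyperedges, and asks whether $f_\HH$ is read-$k$.
\end{definition}

The problem belongs to $\Sig$: it asks whether there exists a read-$k$ formula, necessarily of size at most $k|V|$, that agrees with $f_\HH$ on all subsets of $V$. One might expect the formula to be an easily checked certificate. However, its expansion can contain exponentially many terms that are not minterms, and one has to verify that each of them contains a hyperedge. Our main result shows that this second quantifier cannot be avoided, unless the polynomial hierarchy collapses.

\subsection{Our results}

All reductions in this paper are polynomial-time many-one reductions.

\bigskip
\noindent{\bf The completeness theorem.}
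We prove that \Read{k} is $\Sig$-complete for every $k\ge2$; see Theorem~\ref{thm:main}. In particular, the question of Golumbic, Mintz, and Rotics has a negative answer for every $k\ge 2$, unless $\mathrm{P}=\mathrm{NP}$.

The proof has two parts. First, we show that allowing each variable its own bound, between $1$ and $k$, does not make the problem harder. Second, we construct a function of the form $g\vee(p\wedge h)$, in which the variable $p$ may appear once and every other variable twice. These bounds can be met exactly when some read-once function lies between $h$ and $g\vee h$. The choice of this function encodes an existential quantifier, and its comparison with $g\vee h$ encodes a universal one.

Two of the ideas come from earlier work. Buchfuhrer and Umans~\cite{BU} used a variable that is forced to appear once in order to separate a formula into two parts. Expressing unsatisfiability as an implication between two read-once formulas goes back to Hunt and Stearns~\cite{HS}.

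\bigskip
\noindent{\bf Consequences and a restricted case.}
\begin{enumerate}[a)]
\item The same classification holds if the function is given by its CNF or by an arbitrary monotone formula; see Corollary~\ref{cor:inputs}. This sharpens the hardness result of~\cite{EMR} and extends it to all $k\ge2$.
\item Unless $\mathrm{NP}=\mathrm{coNP}$, neither being read-$k$ nor failing to be read-$k$ has certificates that can be checked in polynomial time; see Corollary~\ref{cor:certificates}.
\item Deciding whether a function given by its minterms has a formula of at most a given size is $\Sig$-complete; see Theorem~\ref{thm:size}.
\item If the hyperedges have bounded size, then \Read{k} belongs to NP; see Proposition~\ref{prop:rank}. This explains why our construction uses large hyperedges. We do not determine the exact complexity of this restricted case.
\end{enumerate}

\medskip
\noindent{\bf Structure of the paper.}
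Section~\ref{sec:operations} fixes the notation and describes two operations, one on hypergraphs and one on formulas. Section~\ref{sec:readonce} contains two lemmas on read-once formulas with prescribed minterms. These tools are combined in Section~\ref{sec:main} to prove the completeness theorem. The remaining results are derived in Section~\ref{sec:applications}.

\section{Definitions and operations}\label{sec:operations}

A \emph{formula} is a rooted binary tree whose leaves are labeled by variables and whose other nodes are labeled by $\wedge$ or $\vee$. We also admit the constants $0$ and $1$ as formulas without leaves, but they do not occur inside other formulas. In particular, every non-constant formula is false on $\emptyset$. We identify a node with the subformula rooted at it. Equalities and inequalities between formulas refer to the functions they compute.

We write $\occ_\Phi(v)$ for the number of leaves of $\Phi$ labeled by $v$. If some variables or subformulas are replaced by constants, the result can be simplified to a formula without creating any leaves.

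We reduce from the following problem. It is the standard problem $\exists\forall$-3DNF, stated in terms of the negation of the DNF.

\begin{theorem}[Stockmeyer~\cite{Stockmeyer} and Wrathall~\cite{Wrathall}]\label{thm:qsat}
Given a CNF $\varphi(x,y)$ with three literals per clause, negations being allowed, it is $\Sig$-complete to decide whether there is an assignment $\sigma$ to $x=(x_1,\ldots,x_n)$ for which $\varphi(\sigma,y)$ is unsatisfiable.
\end{theorem}

\subsection{Linking copies of a hypergraph}

Fix $k\ge2$. A \emph{capacity function} of a hypergraph $\HH=(V,E)$ is a map $\kappa:V\to\{1,\ldots,k\}$. The pair $(\HH,\kappa)$ is \emph{feasible} if $f_\HH$ has a formula $\Phi$ with $\occ_\Phi(v)\le\kappa(v)$ for all $v\in V$. The next operation raises all capacities that are smaller than $k$.

\begin{definition}[Linking]
Let $\HH=(V,E)$ be a Sperner hypergraph with $E\neq\emptyset$ in which all hyperedges have size at least two, and let $\kappa$ be a capacity function. Put
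\[
U=\{v\in V\mid \kappa(v)<k\}\qquad\text{and}\qquad M=k|V|^2+1\,.
\]
The \emph{linking} of $(\HH,\kappa)$ is the following pair $(\HH',\kappa')$. Take $M$ disjoint copies of $\HH$, and denote the $i$-th copy of a vertex $v$ by $v_i$. For every $v\in U$, add a new vertex $z_v$ and the hyperedges $\{z_v,v_i\}$ for $1\le i\le M$. Set
\[
\kappa'(v_i)=\min\{\kappa(v)+1,k\}\qquad\text{and}\qquad\kappa'(z_v)=k\,.
\]
\end{definition}

The hypergraph $\HH'$ is again Sperner, and all its hyperedges have size at least two. Hence, the operation can be repeated.

\begin{proposition}\label{prop:linking}
A pair $(\HH,\kappa)$ is feasible if and only if its linking $(\HH',\kappa')$ is feasible.
\end{proposition}

\begin{proof}
Let $\Phi$ be a formula for $f_\HH$ that respects $\kappa$, and let $\Phi_i$ be its copy on the variables with index $i$. Then
\[
\bigvee_{i=1}^M\Phi_i\;\vee\;\bigvee_{v\in U}\Big(z_v\wedge\bigvee_{i=1}^M v_i\Big)
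\]
is a formula for $f_{\HH'}$ that respects $\kappa'$.

Conversely, let $\Phi'$ be a formula for $f_{\HH'}$ that respects $\kappa'$. We claim that for every $v\in U$, one can choose nodes $w(v,1),\ldots,w(v,M)$ of $\Phi'$ such that $w(v,i)$ is true on $\{v_i\}$ and at most $k$ distinct nodes are chosen.

Fix $v$ and $i$. The root of $\Phi'$ is true on $\{z_v,v_i\}$ and false on both $\{z_v\}$ and $\{v_i\}$. Let $t$ be a node with this property such that no proper descendant of $t$ has it. Clearly, $t$ is not a leaf. It is not a $\vee$-node either, since one of its children would then have the property. Thus, $t$ is a $\wedge$-node and both its children are true on $\{z_v,v_i\}$. By the choice of $t$, each child is true on one of the two singletons. No singleton makes both children true. Consequently, one child $t'$ is true on $\{z_v\}$, and the other child, which we take as $w(v,i)$, is true on $\{v_i\}$.

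Descend from $t'$ through nodes that are true on $\{z_v\}$ until a leaf $\ell$ is reached. This leaf is labeled by $z_v$, and $t$ is its lowest ancestor that is false on $\{z_v\}$. Therefore, $\ell$ determines $t$, and it also determines $w(v,i)$ as the child of $t$ not containing $\ell$. Since at most $k$ leaves are labeled by $z_v$, the claim follows.

Call an index $i$ \emph{rare} for $v$ if at most $|V|$ indices $j$ satisfy $w(v,j)=w(v,i)$. At most $k|V|$ indices are rare for a given $v\in U$. As $M>k|V|^2$, there is an index $i$ that is rare for no $v\in U$. For each $v\in U$, there are then at least $|V|$ indices $j\ne i$ with $w(v,j)=w(v,i)$. We can therefore pick one such index $j(v)$ for each $v\in U$, with all the picked indices distinct.

Leave the variables of the $i$-th copy free, set $v_{j(v)}=1$ for all $v\in U$, and set all other variables to $0$. Every $z_v$ is now false, and every copy other than the $i$-th has at most one true variable. Since all hyperedges have size at least two, the resulting formula computes $f_\HH$ on the $i$-th copy.

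Let $v\in U$. The subformula $w(v,i)$ contains a leaf labeled by $v_i$, because it is true on $\{v_i\}$. It is also true on $\{v_{j(v)}\}$, so after the substitution it can be replaced by $1$. This leaves at most $\kappa'(v_i)-1=\kappa(v)$ appearances of $v_i$. For $v\notin U$, we have $\kappa'(v_i)=\kappa(v)$ from the start. Hence, $(\HH,\kappa)$ is feasible.
\end{proof}

\subsection{Splitting a formula at a variable}

Suppose that a variable $p$ appears exactly once in a formula $\Phi$. Every inner node on the path from the root to $p$ has one child off this path. Let $\Psi$ be the conjunction of these children over the $\wedge$-nodes of the path, and let $\Omega$ be their disjunction over the $\vee$-nodes. An empty conjunction is $1$ and an empty disjunction is $0$. We call $(\Psi,\Omega)$ the \emph{splitting} of $\Phi$ at $p$. By construction,
\begin{equation}\label{eq:occ}
\occ_\Phi(v)=\occ_\Psi(v)+\occ_\Omega(v)\qquad\text{for every }v\ne p\,.
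\end{equation}

\begin{proposition}\label{prop:splitting}
Let $(\Psi,\Omega)$ be the splitting of $\Phi$ at $p$, and let $\Phi_0$ and $\Phi_1$ be obtained from $\Phi$ by setting $p=0$ and $p=1$, respectively. Then
\[
\Phi_1=\Phi_0\vee\Psi\qquad\text{and}\qquad \Psi\wedge\Omega\le\Phi_0\le\Omega\,.
\]
\end{proposition}

\begin{proof}
We argue by induction on the depth of $p$. If $\Phi=p$, then $\Phi_0=\Omega=0$ and $\Phi_1=\Psi=1$. Otherwise, let $\Phi'$ be the child of the root containing $p$, let $(\Psi',\Omega')$ be its splitting, and let $\Gamma$ be the other child.

If $\Phi=\Gamma\wedge\Phi'$, then $\Psi=\Gamma\wedge\Psi'$ and $\Omega=\Omega'$. We obtain $\Phi_1=\Gamma\wedge(\Phi_0'\vee\Psi')=\Phi_0\vee\Psi$ and
\[
\Psi\wedge\Omega=\Gamma\wedge\Psi'\wedge\Omega'\le\Gamma\wedge\Phi_0'=\Phi_0\le\Omega\,.
\]
If $\Phi=\Gamma\vee\Phi'$, then $\Psi=\Psi'$ and $\Omega=\Gamma\vee\Omega'$. We obtain $\Phi_1=\Gamma\vee\Phi_0'\vee\Psi'=\Phi_0\vee\Psi$ and
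\[
\Psi\wedge\Omega\le\Gamma\vee(\Psi'\wedge\Omega')\le\Gamma\vee\Phi_0'=\Phi_0\le\Omega\,.\qedhere
\]
\end{proof}

\section{Read-once formulas with prescribed minterms}\label{sec:readonce}

In this section we show how a few minterms can force a read-once formula to be true on further sets. Both lemmas rely on the following standard facts.

\begin{observation}\label{obs:minterms}
Let $\Phi_1$ and $\Phi_2$ be non-constant formulas on disjoint sets of variables. The minterms of $\Phi_1\vee\Phi_2$ are the minterms of $\Phi_1$ together with those of $\Phi_2$. The minterms of $\Phi_1\wedge\Phi_2$ are the unions of a minterm of $\Phi_1$ and a minterm of $\Phi_2$. Consequently, a minterm of a read-once formula meets the variable set of any subformula either in $\emptyset$ or in a minterm of that subformula.
\end{observation}

\begin{lemma}\label{lem:product}
Let $\Psi$ be a read-once formula whose variables are partitioned into non-empty sets $X_1,\ldots,X_N$. Suppose that any two variables from different parts belong to a common minterm. Then $\Psi=\Psi_1\wedge\cdots\wedge\Psi_N$, where $\Psi_j$ is a read-once formula with variable set $X_j$.
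\end{lemma}

\begin{proof}
Write $\Psi$ as a conjunction of subformulas, each of which is a leaf or has a $\vee$-node as its root. Consider one of the second kind, and let $Y$ and $Z$ be the variable sets of its two children. By Observation~\ref{obs:minterms}, no minterm of $\Psi$ meets both $Y$ and $Z$. Thus, every variable of $Y$ lies in the same part as every variable of $Z$, and so $Y\cup Z$ is contained in a single part. It remains to group the subformulas according to their parts.
\end{proof}

The second lemma provides a binary choice. On six variables $a^0,a^1,b,c,d,e$, consider the sets
\begin{equation}\label{eq:three}
\{a^0,a^1,b\}\,,\qquad\{b,c,d\}\,,\qquad\{d,e\}\,.
\end{equation}
For each $\varepsilon\in\{0,1\}$, all three are minterms of the read-once formula
\begin{equation}\label{eq:choice}
\Theta^\varepsilon=(a^\varepsilon\vee d)\wedge\Big(\big(b\wedge(a^{1-\varepsilon}\vee c)\big)\vee e\Big)\,.
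\end{equation}

\begin{lemma}\label{lem:choice}
Let $\Theta$ be a read-once formula on $\{a^0,a^1,b,c,d,e\}$ that has the three sets~\eqref{eq:three} among its minterms. Then $\Theta$ is true on $\{a^0,e\}$ or on $\{a^1,e\}$.
\end{lemma}

\begin{proof}
Suppose that the root is a $\vee$-node. Then each of the three sets lies within one child. Consecutive sets in~\eqref{eq:three} intersect, so all six variables lie within the same child, which is impossible.

Hence, $\Theta=\Theta_1\wedge\Theta_2$, where $\Theta_1$ and $\Theta_2$ have disjoint variable sets $Y_1$ and $Y_2$. For $r\in\{1,2\}$, each of the three sets meets $Y_r$ in a minterm of $\Theta_r$, and this minterm is non-empty. We may thus assume that $\{d\}$ is a minterm of $\Theta_1$ and $\{e\}$ is a minterm of $\Theta_2$.

The minterm $\{b,c,d\}\cap Y_1$ of $\Theta_1$ contains $d$, so it equals $\{d\}$. Therefore, $\{b,c\}$ is a minterm of $\Theta_2$, and $\{b\}$ is not. It follows that $\{a^0,a^1,b\}\cap Y_2$ contains $b$ and at least one of $a^0,a^1$. Consequently, $\{a^0,a^1,b\}\cap Y_1=\{a^\varepsilon\}$ for some $\varepsilon$. Then $\Theta_1$ is true on $\{a^\varepsilon\}$, and $\Theta$ is true on $\{a^\varepsilon,e\}$.
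\end{proof}

\section{Completeness theorem}\label{sec:main}

Throughout this section, $\varphi(x,y)$ is an instance of the problem in Theorem~\ref{thm:qsat}, with $n\ge1$ variables $x_i$ and $m\ge1$ clauses. We first define two families of sets of auxiliary \emph{symbols}, and then turn the symbols into vertices.

\bigskip
\noindent{\bf Blocks.}
Let $N=3+n+m$, and let $q$ be a prime with $N\le q\le2N$. The symbols are partitioned into \emph{blocks} $B_0,\ldots,B_{N-1}$. Certain subsets of each block are called its \emph{values}.
\begin{itemize}
\item There are three \emph{index blocks} $B_j=\{(j,\alpha)\mid\alpha\in\mathbb{Z}_q\}$, where $j\in\{0,1,2\}$. Their values are the singletons.
\item For each variable $x_i$, there is a \emph{choice block} $\{a_i^0,a_i^1,b_i,c_i,d_i,e_i\}$. Its values are the three sets~\eqref{eq:three}, with subscript $i$.
\item For each clause, there is a \emph{clause block} of three symbols, which \emph{carry} the three literals of the clause. Its values are the singletons.
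\end{itemize}
We speak accordingly of index, choice, and clause symbols. Note that every symbol belongs to some value of its block and is missing from another.

\bigskip
\noindent{\bf Planted sets.}
For each $j$, fix a surjection $\beta_j$ from $\mathbb{Z}_q$ onto the values of $B_j$, taking $\beta_j(\alpha)=\{(j,\alpha)\}$ for the index blocks. The \emph{planted sets} are the $q^2$ sets
\[
\bigcup_{j=0}^{N-1}\beta_j(\alpha+j\delta)\,,\qquad \alpha,\delta\in\mathbb{Z}_q\,.
\]
For $j\ne j'$, the map $(\alpha,\delta)\mapsto(\alpha+j\delta,\alpha+j'\delta)$ is a bijection of $\mathbb{Z}_q^2$. This gives the following.

\begin{observation}\label{obs:pairs}
Given two distinct blocks and a value of each, there is a planted set that meets the two blocks exactly in these values.
\end{observation}

A \emph{key} is a set $K=\{(0,\alpha_0),(1,\alpha_1),(2,\alpha_2)\}$. It is \emph{regular} if $\alpha_0+\alpha_2=2\alpha_1$, and \emph{irregular} otherwise. Every planted set contains exactly one key, and this key is regular. Conversely, every regular key $K$ is contained in exactly one planted set, denoted by $P_K$.

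\bigskip
\noindent{\bf Forbidden sets.}
The following sets of symbols are \emph{forbidden}.
\begin{enumerate}
\item[(F1)] $K\cup\{s\}$, where $K$ is a regular key and $s$ is a choice or clause symbol outside $P_K$.
\item[(F2)] $K\cup\{d_i\}$, where $K$ is an irregular key and $1\le i\le n$.
\item[(F3)] $K\cup\{s,s'\}$, where $K$ is an irregular key and the clause symbols $s$ and $s'$ carry opposite literals of a variable of $y$.
\item[(F4)] $K\cup\{s,a_i^\varepsilon\}$, where $K$ is an irregular key and the clause symbol $s$ carries the literal of $x_i$ that is false when $x_i=\varepsilon$.
\end{enumerate}
No planted set contains a forbidden set, and every forbidden set contains at most one choice symbol. Moreover, every symbol belongs to a forbidden set. For choice and clause symbols this follows from (F1), and for index symbols from (F2).

\bigskip
\noindent{\bf The hypergraph.}
An index or clause symbol $s$ gives rise to a separate vertex $s_F$ for every forbidden set $F$ containing $s$. A choice symbol $s$ gives rise to a single vertex, also denoted by $s$, and we put $s_F=s$ for every forbidden set $F$ containing it. Let $X$ be the set of all these vertices. For a set $S$ of symbols, let $S^*\subseteq X$ consist of all vertices arising from symbols in $S$. For a forbidden set $F$, let $T_F=\{s_F\mid s\in F\}$. Then
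\begin{equation}\label{eq:star}
T_F\subseteq S^*\quad\text{if and only if}\quad F\subseteq S\,.
\end{equation}
Define two functions on $X$ by
\[
g=\bigvee_{F\text{ forbidden}}\ \bigwedge_{v\in T_F}v
\qquad\text{and}\qquad
h=\bigvee_{P\text{ planted}}\ \bigwedge_{v\in P^*}v\,.
\]
The function $g$ is read-once. Indeed, only choice symbols can belong to several sets $T_F$, and each $T_F$ contains at most one of them. It therefore suffices to factor each choice symbol out of the terms containing it.

Let $p$ be a new vertex, and let $\HH_\varphi$ be the hypergraph on $X\cup\{p\}$ with hyperedge set
\[
\{T_F\mid F\text{ forbidden}\}\;\cup\;\{P^*\cup\{p\}\mid P\text{ planted}\}\,.
\]
This hypergraph is Sperner. Each $T_F$ has a vertex, arising from an index symbol, that lies in no other $T_{F'}$. Each $T_F$ avoids $p$ and, by~\eqref{eq:star}, is contained in no $P^*$. Finally, distinct planted sets have distinct keys and are therefore incomparable. All hyperedges have size at least two, $\HH_\varphi$ can be constructed in polynomial time, and
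\[
f_{\HH_\varphi}=g\vee(p\wedge h)\,.
\]

Let us call a formula $\Psi$ on $X$ \emph{admissible} if $h\le\Psi\le g\vee h$. For a planted set $P$, the function $h$ is true on $P^*$, while $g\vee h$ is false on all proper subsets of $P^*$. Since the sets $P^*$ cover $X$, we obtain the following.

\begin{observation}\label{obs:admissible}
If $\Psi$ is admissible, then $P^*$ is a minterm of $\Psi$ for every planted set $P$. In particular, every vertex of $X$ appears in $\Psi$.
\end{observation}

The next two lemmas connect admissible formulas with formulas for $f_{\HH_\varphi}$ and with the instance $\varphi$.

\begin{lemma}\label{lem:extract}
Let $\Phi$ be a formula for $f_{\HH_\varphi}$ in which $p$ appears at most once. Then there is an admissible formula $\Psi$ with $\occ_\Psi(v)\le\occ_\Phi(v)-1$ for all $v\in X$.
\end{lemma}

\begin{proof}
Since $p$ belongs to a minterm, it appears exactly once. Let $(\Psi,\Omega)$ be the splitting of $\Phi$ at $p$. Proposition~\ref{prop:splitting} gives
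\begin{equation}\label{eq:split}
g\vee h=g\vee\Psi\qquad\text{and}\qquad\Psi\wedge\Omega\le g\le\Omega\,.
\end{equation}
The equality shows that $\Psi\le g\vee h$. It also shows that $\Psi(P^*)=1$ for every planted set $P$, because $g(P^*)=0$. Thus, $\Psi$ is admissible. By~\eqref{eq:occ}, it remains to prove that every $v\in X$ appears in $\Omega$.

Write $v=s_F$, where $F$ is a forbidden set containing $s$. Choose a planted set $P$ that avoids $s$ and contains the choice symbol of $F\setminus\{s\}$, if there is one. This is possible by Observation~\ref{obs:pairs}: if $F\setminus\{s\}$ has a choice symbol, then $s$ is not a choice symbol, and so the two lie in different blocks. Put
\[
Y=P^*\cup(T_F\setminus\{v\})\,.
\]
We claim that $g(Y)=0$. As $v\notin Y$, we have $T_F\nsubseteq Y$. Let $F'\neq F$ be another forbidden set. A vertex common to $T_{F'}$ and $T_F\setminus\{v\}$ must be the choice symbol of $F\setminus\{s\}$, and so it lies in $P^*$. Hence, $T_{F'}\subseteq Y$ would imply $T_{F'}\subseteq P^*$, which is false. This proves that $g(Y)=0$.

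By~\eqref{eq:split}, we have $\Omega(T_F)\ge g(T_F)=1$. If $v$ did not appear in $\Omega$, then $\Omega$ would be true on $T_F\setminus\{v\}$, and hence on $Y$. Since $\Psi(Y)\ge\Psi(P^*)=1$, relation~\eqref{eq:split} would then give $g(Y)=1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:encode}
There is an admissible read-once formula if and only if $\varphi(\sigma,y)$ is unsatisfiable for some $\sigma\in\{0,1\}^n$.
\end{lemma}

\begin{proof}
Suppose first that $\varphi(\sigma,y)$ is unsatisfiable. Define a read-once formula $\Lambda$ on the symbols as a conjunction with one factor per block. For an index or clause block, the factor is the disjunction of its symbols. For the choice block of $x_i$, it is the formula $\Theta^{\sigma_i}$ from~\eqref{eq:choice}. Every value is a minterm of the corresponding factor, so every planted set is a minterm of $\Lambda$.

Let $\Psi$ be obtained from $\Lambda$ by replacing each symbol with the conjunction of the vertices arising from it. Then $\Psi$ is read-once, and its minterms are the sets $S^*$ where $S$ is a minterm of $\Lambda$. In particular, $h\le\Psi$. By~\eqref{eq:star}, the inequality $\Psi\le g\vee h$ will follow once we show that every minterm $S$ of $\Lambda$ containing no forbidden set is planted.

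The index symbols of such a set $S$ form a key $K$. We distinguish two cases.

\smallskip
\noindent\emph{Case 1: $K$ is regular.}
By (F1), we have $S\subseteq P_K$. Both sets are minterms of $\Lambda$, so $S=P_K$.

\smallskip
\noindent\emph{Case 2: $K$ is irregular.}
By (F2), the set $S$ contains no $d_i$. The first factor in~\eqref{eq:choice} then forces $a_i^{\sigma_i}\in S$ for all $i$. The clause symbols of $S$ select one literal from each clause. By (F4), the selected literals of variables of $x$ are true under $\sigma$. By (F3), the selected literals of variables of $y$ can all be made true simultaneously. Thus, $\varphi(\sigma,y)$ is satisfiable, and this case cannot occur.

\medskip
Conversely, let $\Psi$ be an admissible read-once formula. By Observations~\ref{obs:pairs} and~\ref{obs:admissible}, any two vertices from different parts of the partition $B_0^*,\ldots,B_{N-1}^*$ of $X$ lie in a common minterm of $\Psi$. Lemma~\ref{lem:product} yields
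\[
\Psi=\Psi_0\wedge\cdots\wedge\Psi_{N-1}\,,
\]
where $\Psi_j$ is a read-once formula with variable set $B_j^*$. Every value $A$ of $B_j$ is the intersection of $B_j$ with a planted set. Therefore, $A^*$ is a minterm of $\Psi_j$, by Observation~\ref{obs:minterms}.

Since choice symbols give rise to single vertices, Lemma~\ref{lem:choice} applies to the factor of each choice block. For each $i$, it gives $\sigma_i\in\{0,1\}$ such that the factor belonging to $x_i$ is true on $\{a_i^{\sigma_i},e_i\}$. We claim that $\varphi(\sigma,y)$ is unsatisfiable.

Assume that $\varphi(\sigma,\tau)=1$ for some $\tau$. Let $S$ consist of an irregular key, the symbols $a_i^{\sigma_i}$ and $e_i$ for all $i$, and one symbol from each clause block that carries a literal true under $(\sigma,\tau)$. Every factor $\Psi_j$ is true on $S^*$, so $\Psi(S^*)=1$.

On the other hand, the only key in $S$ is irregular, so $S$ contains neither a planted set nor a set of type (F1). It contains no set of type (F2), since it contains no $d_i$. It contains no set of type (F3) or (F4), since all its clause symbols carry true literals and it contains no $a_i^{1-\sigma_i}$. Hence, $g(S^*)=h(S^*)=0$, contradicting $\Psi\le g\vee h$.
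\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $k\ge2$, the problem \Read{k} is $\Sig$-complete.
\end{theorem}

\begin{proof}
Membership in $\Sig$ was noted in the introduction. For hardness, give $\HH_\varphi$ the capacities $\kappa(p)=1$ and $\kappa(v)=2$ for $v\in X$.

If $(\HH_\varphi,\kappa)$ is feasible, then Lemma~\ref{lem:extract} gives an admissible read-once formula. Conversely, let $\Psi$ be an admissible read-once formula, and let $\Gamma$ be a read-once formula for $g$. Then $\Gamma\vee(p\wedge\Psi)$ respects $\kappa$, and it computes $g\vee(p\wedge h)$ because $h\le\Psi\le g\vee h$. By Lemma~\ref{lem:encode}, the pair $(\HH_\varphi,\kappa)$ is therefore feasible if and only if $\varphi$ is a yes-instance.

Now apply the linking operation $k-1$ times. For fixed $k$, this takes polynomial time and produces a Sperner hypergraph $\HH$ in which all capacities equal $k$. By Proposition~\ref{prop:linking}, the function $f_\HH$ is read-$k$ if and only if $\varphi$ is a yes-instance. The result follows from Theorem~\ref{thm:qsat}.
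\end{proof}

\section{Applications of the completeness theorem}\label{sec:applications}

We now derive the remaining results listed in the introduction.

\subsection{Other input formats and certificates}

\begin{corollary}\label{cor:inputs}
For every fixed $k\ge2$, deciding whether a monotone function is read-$k$ is $\Sig$-complete if the function is given by its irredundant CNF, and also if it is given by an arbitrary formula.
\end{corollary}

\begin{proof}
In both cases the function can be evaluated in polynomial time, so the problem is in $\Sig$. Exchanging $\wedge$ and $\vee$ turns the formulas for a function into the formulas for its dual. This preserves the number of appearances of each variable and takes the irredundant DNF to the irredundant CNF of the dual. Hence, the first problem is $\Sig$-hard by Theorem~\ref{thm:main}. The second contains \Read{k} as a special case.
\end{proof}

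The next statement limits the kinds of characterization that read-$k$ functions can have. A \emph{restriction} of a function is obtained by fixing the values of some of its variables.

\begin{corollary}\label{cor:certificates}
Let $k\ge2$. Unless $\mathrm{NP}=\mathrm{coNP}$, the problem \Read{k} belongs to neither $\mathrm{NP}$ nor $\mathrm{coNP}$, and the read-$k$ functions cannot be characterized by finitely many excluded restrictions.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the problem is both NP-hard and coNP-hard, which gives the first assertion. A finite list of excluded restrictions would put it in coNP, since one could guess a restriction and compare its truth table, of bounded size, with those on the list.
\end{proof}

\subsection{Smallest formulas}

The same construction applies to the total number of appearances. We use the weighting device of Buchfuhrer and Umans~\cite{BU}, in which a variable is made expensive by replacing it with many new ones.

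\begin{theorem}\label{thm:size}
Given a Sperner hypergraph $\HH$ and an integer $L$, it is $\Sig$-complete to decide whether $f_\HH$ has a formula of size at most $L$.
\end{theorem}

\begin{proof}
A smallest formula is no larger than the given DNF, so the problem is in $\Sig$. For hardness, let $W=2|X|+1$ and $L=W+2|X|$. Obtain $\HH$ from $\HH_\varphi$ by replacing $p$, in every hyperedge containing it, with new vertices $p_1,\ldots,p_W$. Thus,
\[
f_\HH=g\vee(p_1\wedge\cdots\wedge p_W\wedge h)\,.
\]
If there is an admissible read-once formula $\Psi$, then writing $g$ as a read-once formula and replacing $h$ by $\Psi$ gives a formula for $f_\HH$ of size $L$.

Conversely, consider a formula for $f_\HH$ of size at most $L$. Every $p_i$ appears in it, so at most $2|X|$ leaves have labels in $X$. Since $L<2W$, some $p_i$ appears only once. Rename it $p$ and set all the other $p_j$ to $1$. We obtain a formula for $f_{\HH_\varphi}$ to which Lemma~\ref{lem:extract} applies. The lemma gives an admissible formula of size at most $2|X|-|X|=|X|$. By Observation~\ref{obs:admissible}, this formula contains every vertex of $X$, so it is read-once. Lemma~\ref{lem:encode} completes the proof.
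\end{proof}

\subsection{Hyperedges of bounded size}

The hyperedges $P^*\cup\{p\}$ of $\HH_\varphi$ grow with $\varphi$. Unless $\mathrm{NP}=\mathrm{coNP}$, no proof of Theorem~\ref{thm:main} can avoid large hyperedges.

\begin{proposition}\label{prop:rank}
For fixed positive integers $k$ and $r$, the restriction of \Read{k} to hypergraphs with hyperedges of size at most $r$ belongs to $\mathrm{NP}$.
\end{proposition}

\begin{proof}
We may assume that $f_\HH$ is non-constant. Suppose that it is read-$k$, and let $\Phi$ be a read-$k$ formula for it with the fewest leaves. Replacing any leaf $\ell$ by $0$ changes the function, so it makes the formula false on some hyperedge $A$. All ancestors of $\ell$ in $\Phi$ must then be true on $A$. At each $\wedge$-node above $\ell$, the child not containing $\ell$ is therefore true on $A$, and so contains a leaf with label in $A$. These children have disjoint sets of leaves, and at most $kr$ leaves have labels in $A$. Hence, every path from the root to a leaf has at most $kr$ nodes labeled by $\wedge$.

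By induction on the formula, this property implies that all minterms have size at most $2^{kr}$. Two monotone functions whose minterms have size at most $2^{kr}$ are equal if they agree on all sets of size at most $2^{kr}$. Thus, one can guess a read-$k$ formula with the above property and verify in polynomial time that it computes $f_\HH$.
\end{proof}

\end{document}
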